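\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\tilde\omega}
\newcommand{\El}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\rb}{r_{\mathrm b}}
\newcommand{\rc}{r_{\mathrm c}}
\newcommand{\rL}{r_{\mathrm L}}
\newcommand{\ed}{e_{\mathrm d}}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\eout}{e_{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
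\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Growing spiral modes of Toomre-stable discs\\ in the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spiral density waves in thin, self-gravitating, differentially rotating gas discs. The modal theory of Lau, Lin, and Mark predicts that a disc which narrowly satisfies Toomre's stability criterion can still support growing spiral modes. We prove this prediction for the linearized isothermal Euler--Poisson system on the plane, in the tight-winding limit where surface density and sound speed are of order $\eps\ll1$. The modes grow at a rate of order $\eps$, and their frequencies obey an explicit quantization condition. No radiation condition is imposed. The disc contains two resonators with the same frequencies, one for leading and one for trailing waves. We show that they are coupled in one direction only, through the outer Lindblad resonance, and deduce that all these modes are asymptotically trailing. The proof combines rescalings of the eigenvalue problem at its turning points with a transport equation for semiclassical measures under a Lipschitz symbol.
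\end{abstract}

\tableofcontents

\section{Introduction}

Spiral patterns are seen in rotating discs of very different sizes, from planetary rings and protoplanetary discs to galaxies. Arms made of fixed material would be wound up by differential rotation within a few revolutions. Lin and Shu~\cite{LS} therefore proposed that galactic arms are waves, sustained by the self-gravity of the disc. In its later, modal form~\cite{LLM,LL,BL}, this proposal is a statement about the spectrum of a non-selfadjoint, nonlocal operator. We prove that statement for gas discs. We recall the background in \S\ref{s:phen}, introduce the equations in \S\ref{s:model}, and state the result in \S\ref{s:main}.

\subsection{Phenomenology of spiral structure}\label{s:phen}

\paragraph{Density waves.}
Consider a disc with angular velocity $\Omega$, epicyclic frequency $\kappa$, surface density $\Sigma$, and sound speed $a$. A tightly wound wave with $m$ arms, frequency $\omega$, and radial wavenumber $k$ formally satisfies
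\begin{equation}\label{e:LS}
(\omega-m\Omega)^2=\kappa^2-2\pi G\Sigma|k|+a^2k^2.
\end{equation}
All its frequencies are real when Toomre's parameter $Q=\kappa a/(\pi G\Sigma)$ is at least one~\cite{To64,BL}. The wave is \emph{trailing} if $k>0$ and \emph{leading} if $k<0$. Relation~\eqref{e:LS} alone does not produce a lasting pattern: wave packets drift away radially~\cite{To69}, and nondegenerate neutral modes have no spiral shape~\cite{LBO}. It is also even in $k$, whereas almost all observed spirals trail~\cite{SM}. This leaves two questions.
\begin{enumerate}
\item[(i)] Can a disc with $Q>1$ have growing, tightly wound modes, and at which frequencies?
\item[(ii)] Do these modes lead or trail?
\end{enumerate}

\paragraph{Amplification through feedback.}
Mark~\cite{Mark} found that a wave reaching the corotation circle $\omega=m\Omega$ from inside is reflected with twice its flux if $Q=1$ there; see also~\cite{GT}. Lau, Lin, and Mark~\cite{LLM} combined this amplifier with a central region of large $Q$, which sends the wave back. They replaced the equations of motion by a second-order ordinary differential equation for trailing waves, imposed a radiation condition beyond corotation, and obtained a discrete set of growing modes. This calculation is the basis of the modal theory of spiral galaxies~\cite{LL,BL}.

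\paragraph{Previous results and difficulties.}
Growing modes of gas discs have been computed numerically, for instance in~\cite{PL,BLLT,Pol}. Rigorous work on flat self-gravitating systems includes the variational construction of stable equilibria~\cite{FR,FRS}. To our knowledge, the modes of~\cite{LLM} have not been shown to exist for the Euler--Poisson system. The formal reduction leaves several gaps. An approximate eigenfunction of a non-selfadjoint operator need not be close to an eigenfunction. The reduction discards terms that are singular at corotation. It also breaks down at the Lindblad resonances $(\omega-m\Omega)^2=\kappa^2$, where waves reach $k=0$ and gravity cannot be localized. Finally, it excludes leading waves from the outset, so it does not answer~(ii).

\subsection{Rotating discs in the Euler--Poisson system}\label{s:model}

\paragraph{The tight-winding regime.}
In units with $\pi G=1$, a razor-thin isothermal disc with sound speed $\eps$ in a rigid halo potential $\Phi_{\mathrm h}$ obeys
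\begin{equation}\label{e:EP}
\Sigma_t+\dv(\Sigma\mathbf u)=0,\qquad
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u+\nabla\big(\eps^2\log\Sigma-2|\nabla|^{-1}\Sigma+\Phi_{\mathrm h}\big)=0,\qquad x\in\R^2,
\end{equation}
where $|\nabla|^{-1}$ is convolution with $(2\pi|x|)^{-1}$. Let $\Omega$ and $\sigma_0$ be smooth, positive, radial functions on $\R^2$. Set $\zeta=2\Omega+r\Omega'$ and $\kappa^2=2\Omega\zeta$. We assume throughout that
\begin{equation}\label{e:H}
\begin{gathered}
\Omega'<0\ \text{ for } r>0,\qquad \zeta>0,\qquad \Omega\to0\ \text{ as } r\to\infty,\\
\sigma_0\in L^1(\R^2),\qquad \sigma_0'/\sigma_0\in L^\infty,\qquad Q_0:=\kappa/\sigma_0\ge1 .
\end{gathered}
\end{equation}
In particular, $r\Omega'$ and $\sigma_0$ tend to zero at infinity. Fix $q\ge0$ and put $\sigma=(1-q\eps)^{1/2}\sigma_0$. Then $\Sigma=\eps\sigma$, $\mathbf u=r\Omega\,\mathbf e_\theta$ is an equilibrium of finite mass, provided the halo supplies the rest of the centripetal force:
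\[
\Phi_{\mathrm h}'=r\Omega^2-\eps^2\sigma'/\sigma+2\eps\big(|\nabla|^{-1}\sigma\big)' .
\]
Its Toomre parameter is $Q=(1-q\eps)^{-1/2}Q_0$. If $q>0$, then $Q>1$ at every radius.

Fix an integer $m\ge1$. We write perturbations of $(\Sigma,\mathbf u)$ as $\re^{-\ri\omega t}(\sqrt\sigma\rho,w/\sqrt\sigma)$. Let $\mathcal H_m$ be the space of $U=(\rho,w)\in L^2(\R^2;\C\times\C^2)$ whose polar components $\rho,w_r,w_\theta$ are radial functions times $\re^{\ri m\theta}$. The linearization of~\eqref{e:EP} is $\El_\eps U=\omega U$, where
\begin{equation}\label{e:L}
\El_\eps\begin{pmatrix}\rho\\ w\end{pmatrix}
=m\Omega\begin{pmatrix}\rho\\ w\end{pmatrix}
-\ri\begin{pmatrix}\eps\sigma^{-1/2}\dv(\sqrt\sigma w)\\
Bw+\eps\sqrt\sigma\,\nabla(\rho/\sqrt\sigma)-2\sqrt\sigma\,\cR(\sqrt\sigma\rho)\end{pmatrix}.
\end{equation}
Here $Bw=-2\Omega w_\theta\mathbf e_r+\zeta w_r\mathbf e_\theta$, and $\cR=\nabla|\nabla|^{-1}$ is the Riesz transform. The domain of $\El_\eps$ consists of the $U\in\mathcal H_m$ with $\rho\in H^1$ and $\dv w\in L^2$. A \emph{growing mode} is an eigenfunction with $\Im\omega>0$.

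\paragraph{The wave cavity.}
For a real frequency $\alpha\in(0,m\Omega(0))$, the corotation radius $\rc$ is defined by $m\Omega(\rc)=\alpha$. Set
\[
\varpi=\alpha-m\Omega,\qquad \Delta_0=\kappa^2-\varpi^2,\qquad W_0=\sigma_0^2-\Delta_0,\qquad K=\sqrt{W_0}\ \text{ where } W_0\ge0 .
\]
With wavenumbers measured in units of $1/\eps$, relation~\eqref{e:LS} becomes $p=0$, where
\begin{equation}\label{e:p}
p(r,k)=k^2-2\sigma_0|k|+\Delta_0=(|k|-\sigma_0)^2-W_0 .
\end{equation}

\begin{definition}\label{d:adm}
The frequency $\alpha$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] \emph{Marginal stability at corotation:} $Q_0(\rc)=1$ and $W_0''(\rc)>0$.
\item[(A2)] \emph{Inner barrier:} $W_0(0)<0$, and $W_0$ has a simple zero $\rb\in(0,\rc)$ such that $W_0>0$ on $(\rb,\infty)\setminus\{\rc\}$.
\item[(A3)] \emph{Lindblad resonances:} All zeros of $\Delta_0$ are simple. Exactly one of them, $\rL$, lies in $[\rb,\infty)$.
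\end{enumerate}
\end{definition}

Since $Q_0\ge1$, condition (A1) says that $\rc$ is a nondegenerate double zero of $W_0$. Its second part reads $\kappa^2Q_0''<m^2\Omega'^2$ at $\rc$. Condition (A3) gives $\rL>\rc$, and it allows inner Lindblad resonances behind the barrier. Appendix~\ref{a:ex} gives a disc with an asymptotically flat rotation curve and an interval of admissible frequencies.

Over $(\rb,\rL)\setminus\{\rc\}$, the set $\{p=0\}$ has four \emph{branches}. These are the short and long trailing branches $k=\sigma_0+K$ and $k=\sigma_0-K$, and the long and short leading branches $k=-\sigma_0+K$ and $k=-\sigma_0-K$. The two branches of each sign join in a fold at $\rb$ and cross at $\rc$, so they enclose a loop. The two long branches end at $(\rL,0)$. The short ones continue to infinity.

\subsection{Main result and consequences: growing trailing spirals}\label{s:main}

For admissible $\alpha$, define
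\[
E=\big(\tfrac12W_0''(\rc)\big)^{1/2},\qquad \lambda=\frac{q\kappa(\rc)^2}{2E},\qquad \tau=\int_{\rb}^{\rc}\frac{|\varpi|}{K}\de r .
\]
A wave packet needs the time $\tau/\eps$ to cross the cavity $(\rb,\rc)$. Define also the phase
\[
\Xi_\eps=\int_{\rb}^{\rc}\Big(\frac K\eps-\frac{q\sigma_0^2}{2K}+\frac{\lambda}{\rc-r}\Big)\de r
-\lambda\log\Big(\sqrt{\tfrac{2E}{\eps}}\,(\rc-\rb)\Big)+\tfrac12\arg\Gamma\big(\tfrac12+\ri\lambda\big),
\]
in which the poles of the integrand at $\rc$ cancel, and the numbers
\begin{equation}\label{e:zn}
\mathsf z_n(\alpha,\eps)=\frac{\Xi_\eps-(n+\frac12)\pi}{\tau}+\ri\,\frac{\log(1+\re^{-2\pi\lambda})}{4\tau},\qquad n\in\mathbb Z .
\end{equation}

To describe the shape of the modes we use semiclassical measures~\cite{Ge},~\cite[Chapter~5]{Zw}. Let $D=-\ri\partial_r$ and $\eps_j\to0$, and let $f_j$ be bounded in $L^2_{\rm loc}(O)$ for an open set $O\subset\R$. Along a subsequence there is a nonnegative Radon measure $\mu$ on $O\times\R$ such that
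\[
\big\langle\chi\,\psi(\eps_jD)\tilde\chi f_j,\tilde\chi f_j\big\rangle\to\int\chi(r)\psi(k)\de\mu
\]
for all $\psi\in C_c^\infty(\R)$ and all $\chi,\tilde\chi\in C_c^\infty(O)$ with $\tilde\chi=1$ near $\supp\chi$. This measure records which wavenumbers are present at which radii.

\begin{theorem}[Main result]\label{t:main}
Assume~\eqref{e:H}. Fix $m\ge1$, $q\ge0$, a compact set $\cI$ of admissible frequencies, and $\delta>0$. Then (i) and (ii) hold for all sufficiently small $\eps>0$ and all $\alpha\in\cI$, and (iii) holds in the limit $\eps\to0$.
\begin{enumerate}
\item[(i)] \emph{Existence:} For every $n$ with $|\mathsf z_n(\alpha,\eps)|\le1/\delta$, the operator $\El_\eps$ has an eigenvalue $\omega=\alpha+\eps z$ with $\Im z>0$ and $|z-\mathsf z_n(\alpha,\eps)|\le\delta$.
\item[(ii)] \emph{Quantization:} Every eigenvalue $\omega=\alpha+\eps z$ with $|z|\le1/\delta$ and $\Im z\ge\delta$ satisfies $|z-\mathsf z_n(\alpha,\eps)|\le\delta$ for some $n$.
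\item[(iii)] \emph{Trailing shape:} Let $\eps_j\to0$ and $\cI\ni\alpha_j\to\alpha$. Let $U_j=(\rho_j,w_j)$ be eigenfunctions for eigenvalues $\alpha_j+\eps_jz_j$ as in (ii), with norm one in $L^2(\{|r-\rc|>d\})$ for a fixed small $d>0$. Then $\sqrt r\,\re^{-\ri m\theta}\rho_j$ is bounded in $L^2_{\rm loc}((0,\infty)\setminus\{\rc\})$, and each of its semiclassical measures has support exactly
\[
\{k=\sigma_0\pm K,\ \rb\le r<\rc\}\cup\{k=\sigma_0+K,\ r>\rc\}\subset\{k>0\}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Comparison: the quantum condition of Lau, Lin, and Mark.}
For $q=0$, formula~\eqref{e:zn} gives a mode whenever
\[
\frac1\eps\int_{\rb}^{\rc}K\de r=\big(n+\tfrac12\big)\pi,\qquad\text{with}\qquad \omega=\alpha+\ri\eps\,\frac{\log2}{4\tau}+o(\eps).
\]
This is the prediction of~\cite{LLM}. For $q>0$, the gain $2$ per round trip is replaced by the over-reflection factor $1+\re^{-2\pi\lambda}$ of the formal theory~\cite{Mark,GT,LL}. The new content of (i) and (ii) is that these numbers locate eigenvalues of the full operator~\eqref{e:L}.

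\paragraph{Consequences: instability despite Toomre's criterion.}
Suppose that there is one admissible frequency, and let $q>0$. Then $Q>1$ everywhere, yet the number of growing $m$-armed modes tends to infinity as $\eps\to0$. If $\cI$ is a nontrivial interval, there are at least $c/\eps$ of them for some $c>0$, because each $\alpha\in\cI$ has an eigenvalue within distance $O(\eps)$.

\paragraph{Consequences: selection of trailing spirals.}
Both loops of $\{p=0\}$ resonate at the frequencies~\eqref{e:zn}, so one might expect as many leading modes as trailing ones. Part (iii) rules this out, without any dissipation. The trailing loop emits a short wave, which escapes to infinity. The leading loop emits a long wave, which is converted at $\rL$ into an incoming long trailing wave, as described formally in~\cite{GT}. This wave drives the trailing loop at resonance. Any leading component of a mode is therefore accompanied by a much larger trailing one.

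\paragraph{Scope.}
The theorem is linear. It gives neither multiplicities nor information on growth rates much smaller or much larger than $\eps$. Whether this mechanism dominates in the stellar discs of real galaxies is a separate and debated question~\cite{SM}.

\paragraph{Technical approach.}
We first choose a scalar unknown whose equation is regular at the Lindblad resonances, and in which the corotation singularity is small in $L^{4/3}$. On the cavity, the positive and negative frequency parts of this unknown solve the differential equation of~\cite{LLM} up to errors of a positive power of $\eps$. We resolve the two turning points by rescaling. Elsewhere we track only wave fluxes, through a transport equation that remains valid at the corner $k=0$ of $p$. Resolvent bounds then follow by contradiction, in the manner of Burq~\cite{Bu}. We pass from these bounds to eigenvalues by the maximum principle, an idea familiar from the theory of resonances~\cite{TZ}.

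\subsection{Outline of the paper}
Section~\ref{s:setup} reduces Theorem~\ref{t:main} to three propositions, each concerning one part of the disc. Section~\ref{s:radial} derives the scalar radial equation. The three propositions are proved in \S\ref{s:turn}, \S\ref{s:lind}, and \S\ref{s:ends}. Appendix~\ref{a:sf} lists the facts on special functions that we use, and Appendix~\ref{a:ex} contains the example.

\section{Setup and strategy of proof}\label{s:setup}

\subsection{Spectral problem setup}

\begin{lemma}\label{l:discrete}
The spectrum of $\El_\eps$ in $\{\Im\omega>0\}$ consists of isolated eigenvalues of finite multiplicity.
\end{lemma}

\begin{proof}
Drop the term containing $\cR$ from~\eqref{e:L}, and replace $\zeta$ by $2\Omega$ in $B$. The result is a bounded symmetric perturbation of the selfadjoint operator $(\rho,w)\mapsto-\ri\eps(\dv w,\nabla\rho)$. The omitted terms are multiples of $\sqrt\sigma\,\cR(\sqrt\sigma\rho)$ and $r\Omega'w_r\mathbf e_\theta$, and both are bounded. The first is relatively compact because $\rho\in H^1$ and $\sigma\to0$. For the second, the identity $\partial_rw_r=\dv w-(w_r+\ri mw_\theta)/r$ controls $w_r$ in $H^1$ on compact annuli, and $r\Omega'$ vanishes at $0$ and $\infty$. So this term is relatively compact as well, and the analytic Fredholm theorem applies.
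\end{proof}

We study the eigenvalue problem with a radial force of strength $\mathsf t\in[0,1]$ and profile $g\in C_c^\infty(0,\infty)$,
\begin{equation}\label{e:forced}
\ri(\El_\eps-\omega)U=\big(0,\ \eps\mathsf t\,r^{-1/2}g\,\re^{\ri m\theta}\mathbf e_r\big),\qquad \Im\omega>0 .
\end{equation}
Put $\tom=\omega-m\Omega$, $\Delta=\kappa^2-\tom^2$, and
\begin{equation}\label{e:phi}
S=\sqrt\sigma\rho\in L^1\cap L^2,\qquad \phi=S/\sigma-2\eps^{-1}|\nabla|^{-1}S .
\end{equation}
The left side of the momentum equation in~\eqref{e:forced} is $(B-\ri\tom)w+\eps\sqrt\sigma\nabla\phi$. We introduce radial profiles $R,Y,F$ and coefficients $\ell,\beta,b$ by
\begin{gather*}
\sqrt r\,\rho=R\,\re^{\ri m\theta},\qquad \sqrt r\,w_\theta=-\zeta Y\re^{\ri m\theta},\qquad \sqrt{r\sigma}\,\phi=F\re^{\ri m\theta},\\
\ell=(\log\sqrt{r\sigma})',\qquad \beta=\frac m{r\zeta},\qquad b=\ell+\beta\tom .
\end{gather*}
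The azimuthal and radial momentum equations become
\begin{align}
\sqrt r\,\re^{-\ri m\theta}w_r&=-\ri\tom Y-\ri\eps\beta F,\label{e:wr}\\
\Delta Y+\eps(\partial_r-b)F&=\eps\mathsf tg .\label{e:Y}
\end{align}
By~\eqref{e:wr}, the continuity equation reads $\tom R=-\eps\tom(\partial_r+\ell)Y-\eps\beta\kappa^2Y-\eps^2(\partial_r+\ell)(\beta F)$. Eliminating $F'$ by~\eqref{e:Y} gives
\begin{equation}\label{e:R}
R=-\eps(\partial_r+b)Y+\eps^2T,\qquad T=-\frac{(\beta'+\ell\beta+b\beta)F+\beta\mathsf tg}{\tom}.
\end{equation}
We also use the displacement $\eta$, defined by $w_r=-\ri\tom\eta_r$ and $w_\theta=-\ri\tom\eta_\theta-r\Omega'\eta_r$. In terms of $\eta$ the continuity equation is
\begin{equation}\label{e:eta}
S=-\eps\dv(\sqrt\sigma\eta).
\end{equation}

\subsection{Test sequences}

Let $\eps_j\to0$ and $\cI\ni\alpha_j\to\alpha$. By the nondegeneracy in Definition~\ref{d:adm}, the quantities $\rb,\rc,\rL,E,\lambda,\tau$ depend continuously on $\alpha\in\cI$. Using the radii of the limit $\alpha$, fix $r_0\in(0,\rb)$ and $d>0$ with
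\[
W_0<0\ \text{ on }[r_0,\rb),\qquad \rb<\rc-2d,\qquad r_1:=\rc+4d<\rL .
\]
Then $\Delta_0>0$ on $[r_0,r_1]$. Fix a nonzero function $0\le\chi_0\in C_c^\infty(\rc+2d,\rc+3d)$, and set
\begin{equation}\label{e:g}
M(U)=\|U\|_{L^2(\{|r-\rc|>d\})},\qquad g_j=\chi_0\exp\Big(-\frac{\ri}{\eps_j}\int_{\rc}^r(\sigma+K)\de r'\Big),
\end{equation}
where $\sigma$ and $K$ in the exponent belong to $\eps_j$ and $\alpha_j$. The force $g_j$ launches a short leading wave towards corotation.

A \emph{test sequence} is a sequence of solutions $U_j$ of~\eqref{e:forced} with parameters $\eps_j$, $\omega_j=\alpha_j+\eps_jz_j$, $\mathsf t_j$, $g_j$ such that
\[
M(U_j)\le1,\qquad z_j\to z\ \text{ with }\Im z>0,\qquad \mathsf t_j\to\mathsf t_\infty .
\]
We usually omit the index $j$. All estimates are for large $j$, with constants $C$ independent of $j$. We say that a measure has \emph{weight} $c\in\C$ on a branch over an interval if its restriction there is $|c|^2\de r$ times a positive continuous function.

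\subsection{Proof of Theorem~\ref{t:main}}

The first proposition describes the cavity and its neighborhood. In it, $c_+$ and $c_-$ are the amplitudes of the trailing and the leading loop.

\begin{proposition}\label{p:turn}
Every test sequence satisfies
\begin{equation}\label{e:log}
\|U_j\|_{L^2(\R^2)}\le C|\log\eps_j|^{1/2}\big(M(U_j)+\mathsf t_j\big)
\end{equation}
and is bounded in $L^2(\{|r-\rc|>d'\})$ for each $d'>0$. Along a subsequence, $Y_j$ has a semiclassical measure $\mu$ over $(0,\infty)\setminus\{\rc\}$, and there are numbers $c_\pm,\cD,\cE,s\in\C$ with the following properties.
\begin{enumerate}
\item[(a)] We have $(\cD,\cE)\ne(0,0)$, and $\cD=0$ if and only if $\min_n|z_j-\mathsf z_n(\alpha_j,\eps_j)|\to0$. Moreover, $s\ne0$ if the support of $\chi_0$ is short enough, depending only on $\alpha$, $z$, and $d$.
\item[(b)] Over $(\rb,\rc)$, the measure $\mu$ is carried by the four branches. It has weight $c_+$ on both trailing branches and weight $c_-$ on both leading branches.
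\item[(c)] Over $(\rc+3d,r_1)$, it has weight $c_-\cD+\mathsf t_\infty s$ on the short leading branch. If $\mathsf t_\infty=0$, then over $(\rc,r_1)$ it is carried by the four branches, with weights $c_\pm\cE$ on $k=\pm\sigma_0+K$ and $c_\pm\cD$ on $k=\pm\sigma_0-K$.
\item[(d)] If $\mathsf t_\infty=c_+=c_-=0$, then $U_j\to0$ in $L^2_{\rm loc}$ over $(\rb,r_1)\setminus\{\rc\}$ and in $L^1(\{|r-\rc|<d\})$.
\end{enumerate}
\end{proposition}

The second proposition concerns the set $O'=(0,\rc)\cup(\rc+3d,\infty)$, which contains all Lindblad resonances.

\begin{proposition}\label{p:lind}
The measure $\mu$ of Proposition~\ref{p:turn} has the following properties.
\begin{enumerate}
\item[(a)] Over $O'$ it is supported in $\{p=0\}$ and gives no mass to $\{k=0\}$. If it vanishes over an open subset of $O'$, then $U_j\to0$ in $L^2_{\rm loc}$ over that subset.
\item[(b)] It vanishes over $(0,\rb)$. If $c_\pm=0$, it gives no mass to the point $(\rb,\pm\sigma_0(\rb))$.
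\item[(c)] Over $(\rc+3d,\infty)$, on each branch it is either zero or has a positive density. It is zero on the short leading branch. It is zero on the long trailing branch if and only if it is zero on the long leading branch.
\end{enumerate}
\end{proposition}

The third proposition excludes loss of mass to the center and to infinity.

\begin{proposition}\label{p:ends}
If a test sequence tends to zero in $L^2_{\rm loc}$ over $(0,\infty)\setminus\{\rc\}$ and in $L^1(\{|r-\rc|<d\})$, then $M(U_j)\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Parts (c) of Propositions~\ref{p:turn} and~\ref{p:lind} show that every test sequence satisfies
\begin{equation}\label{e:rad}
c_-\cD+\mathsf t_\infty s=0 .
\end{equation}
Suppose that $\mathsf t_\infty=0$ and $M(U_j)=1$. Then $c_-\cD=0$. The statement on the long branches shows in addition that $c_+\cD=0$ if and only if $c_-\cE=0$. If $\cD\ne0$, these relations give $c_-=c_+=0$. If $\cD=0$, then $\cE\neq0$ and they give $c_-=0$. But $c_+=c_-=0$ is impossible: $\mu$ would vanish over $O'$, and the three propositions would give $M(U_j)\to0$. We conclude that
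\begin{equation}\label{e:key}
\mathsf t_\infty=0\ \text{ and }\ M(U_j)=1\quad\Longrightarrow\quad \cD=0,\quad c_-=0,\quad c_+\cE\ne0 .
\end{equation}

By~\eqref{e:log}, eigenfunctions can be normalized by $M(U_j)=1$. A sequence of counterexamples to (ii) would then give a test sequence with $\mathsf t_j=0$ and $\cD\neq0$, contrary to~\eqref{e:key}. In the setting of (iii), \eqref{e:key} and Propositions~\ref{p:turn} and~\ref{p:lind} show that $\supp\mu$ is the stated set. By~\eqref{e:comp} below, the measure of $R_j$ is $k^2\mu$, which has the same support. This proves (ii) and (iii).

Suppose that (i) fails. Decreasing $\delta$ only strengthens (i), so we may assume that $2\delta<\Im\mathsf z_n$ and $2\delta<\pi/\tau$ on $\cI$. There are then $\eps_j\to0$, $\alpha_j\to\alpha$, and convergent points $z_j^*=\mathsf z_{n_j}(\alpha_j,\eps_j)$ such that $\alpha_j+\eps_jz$ is not an eigenvalue for $|z-z_j^*|\le\delta$. Choose $\chi_0$ so that $s\neq0$ for the limit of $z_j^*$. By Lemma~\ref{l:discrete}, problem~\eqref{e:forced} with $\mathsf t=1$ has a solution $U_j(z)$ that is holomorphic near this closed disc. The maximum $M_j$ of $M(U_j(z))$ over the disc is attained at a point $z_j$ of the boundary circle.

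If $M_j\to\infty$ along a subsequence, then a further subsequence of $U_j(z_j)/M_j$ is a test sequence with $\mathsf t_\infty=0$, $M=1$, and $\cD\ne0$. This contradicts~\eqref{e:key}. Hence $M_j\le M_*$ for some $M_*\ge1$. Now $U_j(z_j^*)/M_*$ is a test sequence with $\cD=0$ and $\mathsf t_\infty s\ne0$. This contradicts~\eqref{e:rad}.
\end{proof}

\section{The radial equation}\label{s:radial}

From now on we consider a test sequence and write $N=\|U\|_{L^2(\R^2)}+\mathsf t$ and $M=M(U)$. We first show that the factor $\eps^{-1}$ in~\eqref{e:phi} causes no loss.

\begin{lemma}\label{l:pot}
For each $L>0$ we have $\|\phi\|_{L^2(\{r<L\})}\le C_LN$. For smooth $\psi$ with $\psi=O(|x|^{-1})$ at infinity,
\begin{equation}\label{e:weak}
\Big|\int_{\R^2}S\psi\Big|\le C\eps\big(M+\eps^{1/4}N\big)\big(\|\nabla\psi\|_{L^2(\R^2)}+\|\psi\|_{H^2(\{r<r_1\})}\big).
\end{equation}
\end{lemma}

\begin{proof}
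Let $\chi_{\rm c}$ be a cutoff that equals one on $\{|r-\rc|\le d\}$ and is supported in $\{|r-\rc|<2d\}$. On its support, $g=0$ and $|\Delta|\ge1/C$. Since $z_j$ is bounded and $\Im z_j\ge1/C$, we also have $|\tom|\ge(|r-\rc(\alpha_j)|+\eps)/C$ there. Thus $\|1/\tom\|_{L^4}\le C\eps^{-3/4}$, and H\"older's inequality gives
\begin{equation}\label{e:T}
\|T\|_{L^{4/3}(\supp\chi_{\rm c})}\le C\eps^{-3/4}\|F\|_{L^2(\supp\chi_{\rm c})} .
\end{equation}
On the support of $1-\chi_{\rm c}$ we have $|\eta|\le C|w|$. Expressing $(1-\chi_{\rm c})S$ by~\eqref{e:eta} and $\chi_{\rm c}S$ by~\eqref{e:R}, we obtain
\[
S=\eps\dv Z+\eps Z_0+\eps^2T_0,\qquad \|Z\|_{L^2}+\|Z_0\|_{L^2}\le CN,\qquad \|T_0\|_{L^{4/3}}\le C\eps^{-3/4}\|\phi\|_{L^2(\{r<r_1\})},
\]
with $Z_0$ and $T_0$ supported in $\{r<r_1\}$. The operator $|\nabla|^{-1}\dv$ is bounded on $L^2$. By Young's inequality, $|\nabla|^{-1}$ maps $L^{4/3}(\{r<r_1\})$ to $L^2_{\rm loc}$. Hence~\eqref{e:phi} gives
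\[
\|\phi\|_{L^2(\{r<L\})}\le C_L\big(N+\eps^{1/4}\|\phi\|_{L^2(\{r<r_1\})}\big).
\]
For $L\ge r_1$ the last term can be absorbed, which proves the first claim.

By~\eqref{e:eta}, the contribution of $(1-\chi_{\rm c})S$ to~\eqref{e:weak} is at most $C\eps M$ times the norms of $\psi$. On $\supp\chi_{\rm c}$, equations~\eqref{e:Y} and~\eqref{e:R} give $R=\eps^2(\partial_r+b)\Delta^{-1}(\partial_r-b)F+\eps^2T$. Two integrations by parts and~\eqref{e:T} bound the contribution of $\chi_{\rm c}S$ by $C\eps^{5/4}N\|\psi\|_{H^2(\{r<r_1\})}$.
\end{proof}

On each compact interval in $(0,\infty)$, the functions $Y$, $F$, and $\eps F'$ are therefore $O(N)$ in $L^2$. Since $|\tom|\ge\eps/C$, equations~\eqref{e:wr} and~\eqref{e:R} give
\begin{equation}\label{e:comp}
R=-\eps Y'+O(\eps N),\qquad \sqrt r\,\re^{-\ri m\theta}w_r=-\ri\tom Y+O(\eps N)\qquad\text{in }L^2_{\rm loc}(0,\infty).
\end{equation}
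In the next lemma, $|D|$ is the Fourier multiplier on the line, and functions are extended by zero.

\begin{lemma}\label{l:radial}
Let $J\subset(0,\infty)$ be a compact interval, let $\tilde\chi\in C_c^\infty(0,\infty)$ equal one near $J$, and put $\hat Y=\tilde\chi Y$. Then
\begin{equation}\label{e:P}
\big(\eps^2D^2-2\sqrt\sigma\,|\eps D|\sqrt\sigma+\Delta\big)\hat Y=\eps\mathsf tg+\eps h+f+\eps f_1'\qquad\text{on }J,
\end{equation}
where
\[
\|h\|_{H^1(J)}\le C\big(\|\hat Y\|_{L^2}+M+\eps^{1/4}N\big),\qquad
\|(f,f_1)\|_{L^{4/3}(J)}\le C\eps^{5/4}N,\qquad \|f_1\|_{L^2(J)}\le C\eps N .
\]
If $\rc\notin\supp\tilde\chi$, then also $\|f+\eps f_1'\|_{L^2(J)}\le C\eps^2N$.
\end{lemma}

\begin{proof}
Define $\cG$ by $|\nabla|^{-1}(r^{-1/2}v\,\re^{\ri m\theta})=r^{-1/2}(\cG v)\re^{\ri m\theta}$. Then $F=R-2\eps^{-1}\sqrt\sigma\,\cG(\sqrt\sigma R)$. Inserting this and~\eqref{e:R} into~\eqref{e:Y}, we find
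\begin{equation}\label{e:pre}
\Delta Y-\eps^2Y''=\eps\mathsf tg+\eps^2(b'-b^2)Y-\eps^3(\partial_r-b)T+2(\partial_r-b)\sqrt\sigma\,\cG(\sqrt\sigma R).
\end{equation}
We take $f_1=-\eps^2T$ and put $\eps^2(b'-b^2)Y+\eps^3bT$ into $f$. In the last term of~\eqref{e:pre} we split
\[
R=-\eps(\partial_r+b)\hat Y+\eps^2\tilde\chi T+\big[\eps\tilde\chi'Y+(1-\tilde\chi)R\big].
\]

By Appendix~\ref{a:sf}, $\cG$ is a pseudodifferential operator of order $-1$ on $(0,\infty)$, and $\partial_r\cG\partial_r+|D|$ has order $-1$. With $\tilde b=b-\sigma'/(2\sigma)$ we have
\[
(\partial_r-b)\sqrt\sigma\,\cG\sqrt\sigma(\partial_r+b)
=\sqrt\sigma\big(\partial_r\cG\partial_r+(\partial_r\cG\tilde b-\tilde b\cG\partial_r)-\tilde b\cG\tilde b\big)\sqrt\sigma .
\]
The principal symbols of $\partial_r\cG\tilde b$ and $\tilde b\cG\partial_r$ cancel. So the right side is $-\sqrt\sigma|D|\sqrt\sigma$ plus an operator of order $-1$, uniformly in $j$. The first part of $R$ thus gives the nonlocal term in~\eqref{e:P}, and a contribution to $h$ of size $C\|\hat Y\|_{L^2}$ in $H^1(J)$.

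The second part gives $\eps^2$ times an operator of order zero applied to $\tilde\chi T$. We put it into $f$. Such operators are locally bounded on $L^{4/3}$ and $L^2$, so~\eqref{e:T} and $|\tom|\ge\eps/C$ give the stated bounds on $f$ and $f_1$. Away from $\rc$, both $T$ and $\eps T'$ are $O(N)$ in $L^2$, which gives the last claim.

The bracket vanishes near $J$, and we put its contribution into $\eps h$. For $\eps\tilde\chi'Y$ we use that the kernel of $\cG$ is smooth off the diagonal. The part of $Y$ outside $\{|r-\rc|\le d\}$ is locally $O(M)$ in $L^2$, and $\chi_{\rm c}Y$ is $O(\eps N)$ in $H^{-1}$ by~\eqref{e:Y}. For $(1-\tilde\chi)R$ we apply~\eqref{e:weak} to $\psi(y)=(1-\tilde\chi(|y|))|x-y|^{-1}$ and to its $x$-derivatives, with $|x|\in J$. Both contributions are at most $C\eps(M+\eps^{1/4}N)$ in $C^1(J)$.
\end{proof}

\section{The region of the turning points}\label{s:turn}

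In this section we prove Proposition~\ref{p:turn}. In formulas at fixed $j$, the quantities $\varpi,W_0,K,\rb,\rc,E,\lambda,\tau$ belong to $\alpha_j$, and $z$ stands for $z_j$.

\subsection{Scattering at the fold and at corotation}

We first study the equation of~\cite{LLM} on $[r_0,r_1]$,
\begin{equation}\label{e:ode}
\eps^2e''+We=0,\qquad W=\sigma^2-\Delta=W_0+\eps W_1+\eps^2z^2,\qquad W_1=2z\varpi-q\sigma_0^2 .
\end{equation}
For $r\in[\rb,r_1]\setminus\{\rc\}$ define the phase
\[
\vartheta(r)=\int_{\rc}^r\Big[\sgn(r'-\rc)\Big(\frac K\eps+\frac{W_1}{2K}\Big)+\frac\lambda{r'-\rc}\Big]\de r'-\lambda\log\Big(\sqrt{\tfrac{2E}\eps}\,|r-\rc|\Big).
\]
The poles of the integrand cancel, because $K\sim E|r-\rc|$ and $W_1(\rc)=-2E\lambda$. The imaginary part of $\vartheta$ is bounded, and
\begin{equation}\label{e:A}
A:=\vartheta(\rb)=\Xi_\eps-\tfrac12\arg\Gamma(\tfrac12+\ri\lambda)-\tau z .
\end{equation}
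Set $\Lambda=\sqrt{2\pi}\,\re^{\pi\lambda/2}/\Gamma(\frac12+\ri\lambda)$, so that $|\Lambda|^2=1+\re^{2\pi\lambda}$.

\begin{lemma}\label{l:ode}
Equation~\eqref{e:ode} has solutions $\eout$, $\ein$, $\ed$ with the following properties.
\begin{enumerate}
\item[(a)] Locally uniformly on $(\rc,r_1]$, we have $(e,\eps e')=K^{-1/2}\re^{\pm\ri\vartheta}(1,\pm\ri K)+o(1)$, with the upper sign for $\eout$ and the lower sign for $\ein$. Locally uniformly on $(\rb,\rc)$,
\[
\ed=2K^{-1/2}\cos(A-\vartheta-\pi/4)+o(1).
\]
\item[(b)] We have $\ed=\cD_j\ein+\cE_j\eout$, where $1/C\le|\cD_j|+|\cE_j|\le C$ and
\begin{equation}\label{e:D}
\cD_j=\re^{\ri\pi/4}\big(\re^{\pi\lambda}\re^{\ri A}+\Lambda\re^{-\ri A}\big)+o(1).
\end{equation}
\item[(c)] Fix $r_2\in(\rb,\rc)$. On $[r_2,r_1]$, all three solutions satisfy $|e|+|\eps e'|\le C(|r-\rc|+\eps^{1/2})^{-1/2}$. On $[r_0,r_2]$ we have $|\ed|+|\eps\ed'|\le C(|r-\rb|+\eps^{2/3})^{-1/4}$, and near $r_0$ this quantity is $O(\re^{-1/(C\eps)})$.
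\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large number $L$ and remove the sets $\{|r-\rb|<L\eps^{2/3}\}$ and $\{|r-\rc|<L\eps^{1/2}\}$ from $[r_0,r_1]$. Three intervals remain, and on them $|W-W_0|\le|W_0|/2$.

\emph{Away from the turning points.} The functions $W^{-1/4}\exp(\pm\ri\eps^{-1}\int W^{1/2})$ solve~\eqref{e:ode} with $W$ replaced by $W-\eps^2W^{1/4}(W^{-1/4})''$. The Liouville--Green error integral over the three intervals satisfies
\begin{equation}\label{e:LG}
\eps\int\big|W^{-1/4}(W^{-1/4})''\big|\le C\eps\int\Big(\frac{|W''|}{|W_0|^{3/2}}+\frac{|W'|^2}{|W_0|^{5/2}}\Big)\le CL^{-3/2}.
\end{equation}
On the two intervals where $W_0>0$ we have $\eps^{-1}W^{1/2}=K/\eps+W_1/(2K)+O(\eps K^{-3})$. The error term has integral $O(L^{-2})+o(1)$. In particular, the exponentials are bounded above and below.

Expand the Cauchy data $(e,\eps e')$ of a solution in the basis $K^{-1/2}\re^{\pm\ri\vartheta}(1,\pm\ri K\sgn(r-\rc))$. By variation of constants, \eqref{e:LG}, and Gronwall's inequality, the coefficient vector changes along each of these two intervals by a matrix $I+O(L^{-3/2})+o(1)$.

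On the leftmost interval, $\Re(-W)^{1/2}>0$. Up to a constant factor, let $\ed$ have the same Cauchy data at $r_0$ as the increasing function $(-W)^{-1/4}\exp(\eps^{-1}\int(-W)^{1/2})$. The same Volterra argument, as in~\cite[Chapter~6]{Ol}, shows that $\ed$ and its derivative follow this function with relative error $O(L^{-3/2})$.

\emph{The fold.} Put $r=\rb+\eps^{2/3}W_0'(\rb)^{-1/3}X$. Equation~\eqref{e:ode} converges, locally uniformly in $X$, to $e_{XX}+Xe=0$, and $A-\vartheta\to\frac23X^{3/2}$ for $X\ge0$. Normalize the Cauchy data of $\ed$ at $X=0$ to have length one in these variables. By the previous step, every limit has logarithmic derivative $|X|^{1/2}(1+o(1))$ as $X\to-\infty$. It is therefore a multiple of $\mathrm{Ai}(-X)$. We fix the constant factor so that $(\eps W_0'(\rb))^{1/6}\ed\to2\sqrt\pi\,\mathrm{Ai}(-X)$. Using~\eqref{e:airy} and letting first $j\to\infty$, then $L\to\infty$, we obtain the formula for $\ed$ in (a).

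\emph{Corotation.} Put $r=\rc+(\eps/E)^{1/2}X$. Equation~\eqref{e:ode} converges, locally uniformly in $X$, to $e_{XX}+(X^2-2\lambda)e=0$, and $\vartheta\to X^2/2-\lambda\log(\sqrt2|X|)$. We use~\eqref{e:weber} and take limits in the same order. Up to $o(1)$ and the common factor $K^{-1/2}$, continuation from the left of $\rc$ to the right then acts by
\begin{equation}\label{e:conn}
\re^{\ri\vartheta}\mapsto-\ri\re^{\pi\lambda}\re^{\ri\vartheta}+\Lambda\re^{-\ri\vartheta},\qquad
\re^{-\ri\vartheta}\mapsto\overline\Lambda\re^{\ri\vartheta}+\ri\re^{\pi\lambda}\re^{-\ri\vartheta}.
\end{equation}
This map has determinant $-1$.

Define $\eout$ and $\ein$ by the Cauchy data in (a) at $r_1$. Then (a) holds, and applying~\eqref{e:conn} to the cosine gives (b). The bounds in (c) follow by fixing $L$. We use the Liouville--Green estimates on the three intervals, and the convergence of the rescaled equations on the two removed sets.
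\end{proof}

\subsection{Separation of leading and trailing waves}

Apply Lemma~\ref{l:radial} with $J$ a neighborhood of $[r_0,r_1]$ and with $\Delta_0>0$ on $\supp\tilde\chi$. By~\eqref{e:Y},
\begin{equation}\label{e:Hm1}
\|\hat Y\|_{H^{-1}(\R)}\le C\eps N .
\end{equation}
Let $\Pi_\pm$ be the projections onto positive and negative frequencies on the line, and put $Y_\pm=\Pi_\pm\hat Y$. These projections are bounded on $L^{4/3}$ and on each $H^s$. For $\chi\in C_c^\infty(\R)$, the commutator $[\Pi_\pm,\chi]$ maps $H^{-s}$ to $H^s$ for every $s$. Indeed, its Fourier kernel is bounded by $C|\hat\chi(k-k')|$ and vanishes unless $|k|,|k'|\le|k-k'|$.

Multiply~\eqref{e:P} by a cutoff that is supported in $J$ and equals one near $[r_0,r_1]$, and apply $\Pi_\pm$. All coefficients may then be taken compactly supported. By~\eqref{e:Hm1}, the commutator terms are $O(\eps N)$ in $H^1$. We have $|D|\Pi_\pm=\pm D\Pi_\pm$ and $2\sqrt\sigma D\sqrt\sigma=\sigma D+D\sigma$. Moreover, $\Pi_+g=O(\eps^\infty)$ in $H^1$, because the phase in~\eqref{e:g} is strictly decreasing. With $g_+=0$ and $g_-=g$ we obtain
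\begin{equation}\label{e:split}
\big((\eps D\mp\sigma)^2-W\big)Y_\pm=\eps\mathsf tg_\pm+\eps h_\pm+f_\pm+\eps f_{1,\pm}'\qquad\text{on }[r_0,r_1],
\end{equation}
where $\|h_\pm\|_{H^1}\le CN$, $\|(f_\pm,f_{1,\pm})\|_{L^{4/3}}\le C\eps^{5/4}N$, and $\|f_{1,\pm}\|_{L^2}\le C\eps N$.

Let $\Theta=\int_{\rc}^r\sigma$, and set $u_\pm=\re^{\mp\ri\Theta/\eps}Y_\pm$ and $v_\pm=\eps u_\pm'+\re^{\mp\ri\Theta/\eps}f_{1,\pm}$. For a solution $e$ of~\eqref{e:ode}, define the Wronskian $\cW_\pm[e]=ev_\pm-\eps e'u_\pm$ and put $y=\re^{\mp\ri\Theta/\eps}e$.

\begin{lemma}\label{l:wr}
Let $e=\ed$ and $r,r'\in[r_0,r_1]$, or let $e\in\{\ein,\eout\}$ and $r,r'\in[r_2,r_1]$. Then
\[
\cW_\pm[e](r)-\cW_\pm[e](r')=-\mathsf t\int_{r'}^ryg_\pm+O(\eps^{1/8}N).
\]
\end{lemma}

\begin{proof}
Equation~\eqref{e:split} gives
\[
\cW_\pm[e]'=-y(\mathsf tg_\pm+h_\pm)-\eps^{-1}yf_\pm+y'f_{1,\pm}.
\]
By Lemma~\ref{l:ode}(c), the pair $(y,\eps y')$ is $O(\eps^{-1/8})$ in $L^4$ and $O(\eps^{-1/4})$ in $L^\infty$. The last two terms therefore have $L^1$ norm at most $C\eps^{-1-1/8+5/4}N=C\eps^{1/8}N$. For the term with $h_\pm$, we rewrite~\eqref{e:ode} as
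\[
\Delta y=\eps(\eps y'\pm2\ri\sigma y)'\mp\ri\eps\sigma'y .
\]
Since $|\Delta|\ge1/C$, one integration by parts gives $|\int_{r'}^ryh_\pm|\le C\eps^{3/4}\|h_\pm\|_{H^1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:turn}}

The functions $u_\pm$ and $v_\pm$ are $O(N)$ in $L^2$, and $\ed$ is exponentially small near $r_0$. So $\cW_\pm[\ed]=O(\eps N)$ at some point near $r_0$. By Lemma~\ref{l:wr}, $\cW_\pm[\ed]=O(\eps^{1/8}N)$ on $[r_0,\rc+2d]$.

We have $\eps(\ein\eout'-\ein'\eout)=2\ri+o(1)$. By Lemma~\ref{l:ode}(b), there is thus a combination $e_*$ of $\ein$ and $\eout$, with bounded coefficients, such that $\eps(\ed e_*'-\ed'e_*)=1$. Then
\begin{equation}\label{e:voc}
(u_\pm,v_\pm)=-\cW_\pm[e_*]\,(\ed,\eps\ed')+\cW_\pm[\ed]\,(e_*,\eps e_*').
\end{equation}
Put $c_{\pm,j}=-\cW_\pm[e_*](\rc)$. For any fixed $r_2\in(\rb,\rc)$, Lemma~\ref{l:wr} yields
\begin{equation}\label{e:rep}
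\big|(u_\pm,v_\pm)-c_{\pm,j}(\ed,\eps\ed')\big|\le\frac{C\eps^{1/8}N}{(|r-\rc|+\eps^{1/2})^{1/2}}\qquad\text{on }[r_2,\rc+2d].
\end{equation}

On $[\rc+d,\rc+2d]$, the function $Y=Y_++Y_-$ therefore equals
\[
\sum_\pm c_{\pm,j}\,\re^{\pm\ri\Theta/\eps}(\cD_j\ein+\cE_j\eout)+O(\eps^{1/8}N).
\]
The four waves in this sum have distinct wavenumbers, because $0<K<\sigma_0$ there. They are thus asymptotically orthogonal, and
\[
|c_{+,j}|+|c_{-,j}|\le C(M+\eps^{1/8}N).
\]
Now integrate~\eqref{e:rep} over $\{|r-\rc|\le d\}$, using~\eqref{e:comp} and Lemma~\ref{l:ode}(c). This gives
\[
N\le\mathsf t+C|\log\eps|^{1/2}(M+\eps^{1/8}N),
\]
and~\eqref{e:log} follows. In particular, $\eps^{1/8}N\to0$ and the $c_{\pm,j}$ are bounded. By~\eqref{e:rep} and~\eqref{e:comp}, $U_j$ is bounded in $L^2(\{|r-\rc|>d'\})$ for each $d'>0$.

On $[\rc+2d,r_1]$, Lemma~\ref{l:wr} and~\eqref{e:voc} give $(u_\pm,v_\pm)=c_{\pm,j}(\ed,\eps\ed')+O(\mathsf t)+o(1)$. On $[\rc+3d,r_1]$, each $u_\pm$ is up to $o(1)$ a combination of $\ein$ and $\eout$ with constant coefficients. The coefficient of $\ein$ in $u_-$ is $-\cW_-[\eout]/(2\ri)+o(1)$, which equals
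\[
c_{-,j}\cD_j+\mathsf t_js_j+o(1),\qquad s_j=\frac1{2\ri}\int\re^{\ri\Theta/\eps}\eout\,g\de r .
\]
Pass to a subsequence along which $\mu$ exists and $c_{\pm,j},\cD_j,\cE_j,s_j$ converge. Call the limits $c_\pm,\cD,\cE,s$.

Up to $o(1)$, the integrand of $s_j$ is $\chi_0K^{-1/2}\re^{\ri\varphi}$, where $\Im\varphi$ and $\varphi'=W_1/(2K)$ are bounded. Hence $s\ne0$ if $\supp\chi_0$ is short enough. By~\eqref{e:D}, $\cD=0$ if and only if $\re^{2\ri A}+\Lambda\re^{-\pi\lambda}\to0$. By~\eqref{e:A}, this means
\[
\re^{2\ri(\Xi_\eps-\tau z_j)}+(1+\re^{-2\pi\lambda})^{1/2}\to0 .
\]
The zeros of the left side as a function of $z_j$ are the points~\eqref{e:zn}. This proves (a).

In each region mentioned in (b) and (c), we have written $Y$ as a sum of four waves on distinct branches, up to $o(1)$. The measure of such a sum is carried by the branches, with densities given by the squared moduli of the amplitudes. This proves (b) and (c). Finally, (d) follows from the same representations, from~\eqref{e:comp}, and from the integrability of $|r-\rc|^{-1/2}$. \qed

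\section{The region of the Lindblad resonances}\label{s:lind}

In this section we prove Proposition~\ref{p:lind}. We write $H_pa=\partial_kp\,\partial_ra-\partial_rp\,\partial_ka$, with the convention $\partial_k|k|=0$ at $k=0$.

\subsection{Transport across zero wavenumber}

\begin{lemma}\label{l:transport}
Proposition~\ref{p:lind}(a) holds, and for all $a\in C_c^\infty(O'\times\R)$,
\begin{equation}\label{e:tr}
\int\big(H_pa-4(\Im z)\varpi a\big)\de\mu=0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:radial} with $\supp\tilde\chi\subset O'$. By Proposition~\ref{p:turn} and~\eqref{e:comp}, $\hat Y$ and $\eps\hat Y'$ are bounded in $L^2$. By~\eqref{e:Y} and~\eqref{e:log}, $\Delta Y\to0$ in the sense of distributions. Since $\Delta_0$ has finitely many zeros, $\hat Y\rightharpoonup0$. Equation~\eqref{e:P} becomes
\begin{equation}\label{e:P0}
P_0\hat Y=2\eps z_j\varpi\hat Y+\eps h+o(\eps)\ \text{ in }L^2(J),\qquad P_0=\eps^2D^2-2\sqrt\sigma|\eps D|\sqrt\sigma+\Delta_0,
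\end{equation}
where $h$ is bounded in $H^1(J)$ and the coefficients belong to $\alpha_j$. We cut off the coefficients outside $\supp\tilde\chi$, so that $P_0$ is a symmetric operator on the line.

Let $a=\chi(r)\psi(k)$ with real $\chi\in C_c^\infty(\operatorname{int}J)$ and $\psi\in C_c^\infty(\R)$, and let $\mathsf A=\chi\,\psi(\eps D)$. Away from $\supp\chi$, the functions $\mathsf A\hat Y$ and $\mathsf A^*\hat Y$ are $O(\eps^\infty)$ in every Sobolev norm. We may therefore pair them with~\eqref{e:P0}. Approximating $|k|\psi(k)$ uniformly by smooth functions, we obtain $\int ap\de\mu=\lim\langle\mathsf AP_0\hat Y,\hat Y\rangle=0$. So $\mu$ is supported in $\{p=0\}$.

Equation~\eqref{e:P0} also bounds $\eps^2Y''$ in $L^2(J)$. Hence neither $Y$ nor $\eps Y'$ loses mass to $|k|=\infty$. Where $\mu$ vanishes, both tend to zero in $L^2_{\rm loc}$, and so does $U$ by~\eqref{e:comp}.

Next, $h$ is precompact in $L^2(J)$, while $\mathsf A\hat Y$ and $\mathsf A^*\hat Y$ tend weakly to zero. Thus~\eqref{e:P0} gives
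\begin{equation}\label{e:comm}
\frac\ri\eps\big\langle[P_0,\mathsf A]\hat Y,\hat Y\big\rangle\to4\Im z\int\varpi a\de\mu .
\end{equation}
To compute the left side, take $\psi_0\in C_c^\infty(-1,1)$ equal to one near zero, and put $l_\nu(k)=|k|\psi_0(k/\nu)$. Then $|l_\nu|\le C\nu$, and $l_\nu$ is Lipschitz uniformly in $\nu$. Let $p_\nu$ be the smooth symbol obtained from $p$ by replacing $|k|$ with $|k|-l_\nu$. By the symbol calculus, the corresponding part of $P_0$ contributes $\int H_{p_\nu}a\de\mu$. As $\nu\to0$, this tends to $\int H_pa\de\mu$ by dominated convergence.

The remaining part of the commutator is a multiple of
\[
\sqrt\sigma\,[l_\nu(\eps D),\chi]\,\sqrt\sigma\,\psi(\eps D)+\chi\,\big[\sqrt\sigma\,l_\nu(\eps D)\sqrt\sigma,\psi(\eps D)\big].
\]
The second term has norm at most $C\eps\nu$, since $l_\nu(\eps D)$ commutes with $\psi(\eps D)$. For the first we use
\[
\frac1\eps[l_\nu(\eps D),\chi]=\frac1{2\pi}\int\hat\chi(\xi)\,\re^{\ri\xi r}\,\frac{l_\nu(\eps D+\eps\xi)-l_\nu(\eps D)}{\eps}\de\xi .
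\]
The multiplier in the integral is bounded by $C|\xi|$. For $\eps|\xi|\le\nu$ it is supported in $\{|k|\le2\nu\}$. The upper limit of the contribution of $l_\nu$ to~\eqref{e:comm} is therefore at most
\[
C\nu+C\Big(\int_{|k|\le3\nu}\tilde\chi^2\psi^2\de\mu\Big)^{1/2},
\]
with $C$ independent of $\nu$. Letting $\nu\to0$, we obtain~\eqref{e:tr} for $a=\chi\psi$ if either $\psi(0)=0$ or $\mu(O'\times\{0\})=0$.

On $\{k=0\}$, the measure $\mu$ can only charge points $(r_*,0)$ with $\Delta_0(r_*)=0$. Take $\psi(k)=k\psi_0(k/\nu)$, which vanishes at zero, and take $\chi$ supported near $r_*$ with $\chi(r_*)=1$. As $\nu\to0$, identity~\eqref{e:tr} becomes $\Delta_0'(r_*)\mu(\{(r_*,0)\})=0$. By (A3), $\mu(O'\times\{0\})=0$. So~\eqref{e:tr} holds for all products $\chi\psi$, and by approximation in $C^1$ for all $a$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:lind}}

It remains to prove (b) and (c). Since $W_0(0)<0$ and $W_0<0$ on $[r_0,\rb)$, the part of $\{p=0\}$ over $(0,\rb)$ is compact. Take $a\in C_c^\infty((0,\rb)\times\R)$ equal to one near this set. Then~\eqref{e:tr} gives $\int\varpi a\de\mu=0$. Since $\varpi<0$ there, $\mu$ vanishes over $(0,\rb)$. If $c_\pm=0$, then $\mu$ vanishes on a punctured neighborhood of $(\rb,\pm\sigma_0(\rb))$. The same argument, with $a=1$ near that point, completes the proof of (b).

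Over $(\rc+3d,\infty)$ we have $\varpi>0$ and $K>0$. The short trailing and long leading branches are \emph{outgoing}, with $\partial_kp=2K$. The other two are \emph{incoming}, with $\partial_kp=-2K$. In~\eqref{e:tr}, take $a$ equal to $\chi(r)$ near one branch and zero near the others. It follows that $\mu=\cF K^{-1}\de r$ on that branch, where the flux $\cF$ solves
\begin{equation}\label{e:flux}
\cF'=\mp\frac{2(\Im z)\varpi}{K}\,\cF,
\end{equation}
with the upper sign on outgoing branches. Thus $\cF$ is either zero or positive on each branch.

On the short leading branch $\cF$ is nondecreasing, and $K$ is bounded. On the other hand, \eqref{e:comp} and $M(U_j)\le1$ give $\int_{r>r_1}\varpi^2\de\mu<\infty$. Hence $\cF=0$ on this branch.

The fluxes $\cF_{\rm out}$ and $\cF_{\rm in}$ of the two long branches extend to $\rL$ as solutions of~\eqref{e:flux}, since $K(\rL)=\sigma_0(\rL)>0$. Take $\chi$ supported near $\rL$ with $\chi(\rL)=1$. Take $\psi$ equal to one near the long branches over $\supp\chi$, and zero near the short ones. Since $\mu$ does not charge $(\rL,0)$, equations~\eqref{e:tr} and~\eqref{e:flux} give
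\[
0=\int_{r<\rL}\Big(2(\cF_{\rm out}-\cF_{\rm in})\chi'-\frac{4(\Im z)\varpi}{K}(\cF_{\rm out}+\cF_{\rm in})\chi\Big)\de r=2(\cF_{\rm out}-\cF_{\rm in})(\rL).
\]
So these two fluxes vanish together, and (c) is proved. \qed

\section{The center and the far field}\label{s:ends}

In this section we prove Proposition~\ref{p:ends}. Under its hypotheses, it suffices to show that the $U_j$ have uniformly small tails at infinity and tend to zero near the origin.

\subsection{The far field}

For $r>r_1$, the momentum equation in terms of $\eta$ reads
\begin{equation}\label{e:lag}
\big(-\tom^2+2\Omega\tom\,\mathsf J+2r\Omega\Omega'\,\mathbf e_r\otimes\mathbf e_r\big)\eta+\eps\sqrt\sigma\nabla(S/\sigma)-2\sqrt\sigma\,\cR S=0,
\qquad \mathsf J=\begin{pmatrix}0&\ri\\-\ri&0\end{pmatrix}.
\end{equation}
Let $\chi_L(x)=\chi(|x|/L)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. Put $Z=\chi_{r_1}\sqrt\sigma\eta$. By~\eqref{e:eta},
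\[
S=-\eps\dv Z+S_{\rm in},\qquad S_{\rm in}=(1-\chi_{r_1})S+\eps\sqrt\sigma\,\eta\cdot\nabla\chi_{r_1}.
\]
Both $Z$ and $\eps\dv Z$ are bounded in $L^2$. The function $S_{\rm in}$ is supported in $\{r\le2r_1\}$, and~\eqref{e:weak} gives $|\cR S_{\rm in}(x)|\le C\eps|x|^{-2}$ for $|x|\ge3r_1$.

Take the inner product of~\eqref{e:lag} with $\chi_L\eta$ for large $L$. By~\eqref{e:eta}, the pressure term gives $\int\chi_L|\rho|^2+O(\eps/L)$. The gravitational term gives
\[
2\eps\langle\cR\dv Z,\chi_LZ\rangle+O(\eps/L).
\]
The operator $\cR\dv$ is symmetric, and its symbol $-\xi\otimes\xi/|\xi|$ is Lipschitz. The Fourier representation used in Lemma~\ref{l:transport}, applied to $1-\chi_L$, shows that $\|[\cR\dv,\chi_L]\|\le C/L$. So the imaginary part of the gravitational term is $O(\eps/L)$. Taking imaginary parts and dividing by $2\eps\Im z_j$, we obtain
\[
\int\chi_L(\Re\tom-\Omega)|\eta|^2\le C/L .
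\]
For large $L$ we have $\Re\tom-\Omega\ge\alpha/2$ on $\supp\chi_L$. Hence $\int\chi_L(|\eta|^2+|w|^2)\le C/L$. The real part of the same identity then gives $\int\chi_L|\rho|^2\le CL^{-1/2}$, because $\eps\cR\dv Z$ is bounded in $L^2$. The tails are thus uniformly small, and $U_j\to0$ in $L^2(\{r>\rc+d\})$.

\subsection{The center}

By (A2), $\Delta_0(0)>\sigma_0(0)^2$. Fix a small ball $\mathcal B$ around the origin on which $\Delta$ and $\tom$ are bounded away from zero, and put $V=\eps\sigma\Delta^{-1}\nabla\phi$. The matrix $B-\ri\tom$ has determinant $\Delta$, so $|V|$ and $|w|$ are comparable on $\mathcal B$. Solving the momentum equation for $w$ and inserting the result into the continuity equation gives
\begin{equation}\label{e:centre}
S=\eps\dv V-\eps^2\,\frac{2m}{r\tom}\Big(\frac{\sigma\Omega}{\Delta}\Big)'\phi .
\end{equation}
The coefficient of $\eps^2\phi$ is bounded, because $\sigma\Omega/\Delta$ is smooth and radial. The identity holds across the origin, since a point has zero $H^1$ capacity in the plane. Its last term is $o(1)$ in $L^2(\mathcal B)$ by Lemma~\ref{l:pot} and~\eqref{e:log}.

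Let $\chi\in C_c^\infty(\mathcal B)$ equal one near the origin. Pair the identity $\eps\nabla\phi=\eps\nabla(S/\sigma)-2\cR S$ with $\chi V$, integrate by parts, and use~\eqref{e:centre}:
\[
\int\frac{\chi}{\sigma}\big(\Delta|V|^2+|S|^2\big)=-2\langle\cR S,\chi V\rangle+o(1).
\]
Outside $\mathcal B$, the function $S$ tends to zero in $L^2$ on $\{|r-\rc|>d\}$ and in $L^1$ on $\{|r-\rc|<d\}$. This part of $S$ contributes $o(1)$ to the right side. Inside $\mathcal B$, both $S$ and $V$ tend to zero in $L^2$ away from the origin, so we may freeze the coefficients there. Since $\cR$ has norm one on $L^2$, we obtain
\[
\Delta_0(0)\|V\|^2+\|S\|^2\le2\sigma_0(0)\|S\|\,\|V\|+o(1),
\]
with norms in $L^2(\mathcal B)$. As $\Delta_0(0)>\sigma_0(0)^2$, both norms tend to zero. Hence $U_j\to0$ in $L^2(\mathcal B)$, which completes the proof of Proposition~\ref{p:ends}. \qed

\appendix

\section{Properties of special functions}\label{a:sf}

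\paragraph{The Airy function.}
Up to a factor, $\mathrm{Ai}(-X)$ is the only solution of $e_{XX}+Xe=0$ that decays as $X\to-\infty$. Every independent solution has logarithmic derivative $-|X|^{1/2}(1+o(1))$ in that limit. As $X\to+\infty$,
\begin{equation}\label{e:airy}
\mathrm{Ai}(-X)=\pi^{-1/2}X^{-1/4}\Big(\cos\big(\tfrac23X^{3/2}-\tfrac\pi4\big)+O(X^{-3/2})\Big).
\end{equation}
The corresponding expansion holds for the derivative; see~\cite[\S9.7]{DLMF}.

\paragraph{The parabolic cylinder function.}
Let $\mathrm U(a,\xi)$ be the standard solution of $y''=(\xi^2/4+a)y$. By~\cite[\S12.9]{DLMF}, as $|\xi|\to\infty$,
\begin{align*}
\mathrm U(a,\xi)&\sim\xi^{-a-1/2}\re^{-\xi^2/4}, &&\arg\xi=-\tfrac\pi4,\\
\mathrm U(a,\xi)&\sim\xi^{-a-1/2}\re^{-\xi^2/4}+\frac{\ri\sqrt{2\pi}\,\re^{-\ri\pi a}}{\Gamma(\frac12+a)}\,\xi^{a-1/2}\re^{\xi^2/4}, &&\arg\xi=\tfrac{3\pi}4 .
\end{align*}
Each term has relative error $O(|\xi|^{-2})$, and the expansions may be differentiated. The function $\mathrm U(\ri\lambda,\sqrt2\,\re^{-\ri\pi/4}X)$ solves $e_{XX}+(X^2-2\lambda)e=0$. With $\vartheta_0=X^2/2-\lambda\log(\sqrt2|X|)$, a multiple of it therefore satisfies
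\begin{equation}\label{e:weber}
|X|^{1/2}e=\begin{cases}\re^{\ri\vartheta_0}+O(X^{-2}),&X\to+\infty,\\
-\ri\re^{\pi\lambda}\re^{\ri\vartheta_0}+\Lambda\re^{-\ri\vartheta_0}+O(X^{-2}),&X\to-\infty.\end{cases}
\end{equation}
The equation is real and even in $X$. Reflection and conjugation of~\eqref{e:weber} give the two rules in~\eqref{e:conn}.

\paragraph{The gravitational kernel.}
Integration over the angle shows that $\cG$ has the kernel
\[
\frac1\pi\int_0^\pi\frac{\cos m\theta\de\theta}{\sqrt{2\xi-2\cos\theta}}=\frac1\pi\,\mathrm Q_{m-1/2}(\xi),\qquad \xi=1+\frac{(r-r')^2}{2rr'},
\]
where $\mathrm Q_\nu$ is the Legendre function of the second kind. The function $\mathrm Q_\nu(\xi)+\frac12\mathrm P_\nu(\xi)\log(\xi-1)$ is analytic at $\xi=1$, and $\mathrm P_\nu(1)=1$; see~\cite[Chapter~14]{DLMF}. The kernel therefore equals
\[
-\frac1\pi\log|r-r'|+G_1(r,r')(r-r')^2\log|r-r'|+G_2(r,r')
\]
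with $G_1,G_2$ smooth on $(0,\infty)^2$. The first term defines an operator $\cG_0$ of order $-1$ with $\partial_r\cG_0\partial_r=-|D|$. The other two define an operator of order $-3$.

\section{A disc with an interval of admissible frequencies}\label{a:ex}

Take $m=2$, $\alpha=1$, and $\Omega=y^{-1/2}$ with $y=1+r^2$. Then $r\Omega\to1$, $\kappa^2=2(y+1)/y^2$, and $\rc=\sqrt3$. On $[0,\rc]$, the ratio
\[
\frac{|\varpi|}{\kappa}=\frac{2\sqrt y-y}{\sqrt{2(y+1)}}
\]
decreases from $\frac12$ to $0$, so $\Delta_0>0$ there. For $r>\rc$ we have $\Delta_0'<0$, and $\Delta_0(4)<0$. Thus $\Delta_0$ has exactly one zero. It is simple and lies in $(\rc,4)$.

Choose a smooth nonincreasing function $\chi_1$ with $\chi_1=2$ near $0$, $\chi_1=0$ on $[1,\infty)$, and $\chi_1'<0$ where $\chi_1=1$. Choose a smooth function $0<\chi_2\le1$ with $\chi_2=1$ on $[0,4]$ and $\chi_2=\re^{-r}$ for large $r$. Set
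\[
\sigma_0=\chi_2\big(\kappa^2-\chi_1(1-2\Omega)^2\big)^{1/2}.
\]
Then~\eqref{e:H} holds, $Q_0=1$ on $[1,4]$, and $W_0=(1-\chi_1)\varpi^2$ on $[0,4]$. For $r\ge\rL$ we have $W_0\ge\sigma_0^2>0$. So $\alpha=1$ is admissible, and $\rb$ is the point where $\chi_1=1$.

For $\alpha$ near $1$, the corotation radius stays in $(1,4)$, where $W_0=\varpi^2$. The simple zeros $\rb$ and $\rL$ persist, and no others appear. Hence all $\alpha$ near $1$ are admissible. By Theorem~\ref{t:main}, for each $q>0$ and all small $\eps$, this disc has $Q>1$ everywhere and at least $c/\eps$ growing two-armed modes.

\end{document}
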